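\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dualball}{{B^\circ}}
\newcommand{\dists}{\mathcal{D}}
\newcommand{\horocomp}{\operatorname{cl}\mathcal{D}}
\newcommand{\dotprod}[2]{\langle{#1}|{#2}\rangle}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\begin{document}

\title{The normed spaces whose horofunctions are all Busemann points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all horofunctions of a normed space, of any dimension, are
Busemann points if and only if the midpoint map of the dual unit ball is
weak* open. Walsh's finite-dimensional criterion, that limits of extreme sets
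of the dual ball be extreme, is shown to mean in general that the positively
homogeneous horofunctions are Busemann points. A renorming of $\ell_1$ shows
that this is strictly weaker. Among Banach spaces with an unconditional
finite-dimensional decomposition, we determine those that can be renormed to
have only Busemann points.
\end{abstract}

\maketitle

\section{Introduction}

Gromov~\cite{gromov} attaches a boundary to a metric space by taking limits of
its distance functions. For a real normed space $(V,\|\cdot\|)$, one sets
\begin{equation*}
\phi_z(x):=\|z-x\|-\|z\|
\qquad\text{and}\qquad
\dists:=\{\phi_z\mid z\in V\},
\end{equation*}
and forms the closure $\horocomp$ under uniform convergence on compact sets.
For these functions this is the same as pointwise convergence, and so
$\horocomp$ is compact whatever the dimension of $V$. The elements of
$(\horocomp)\setminus\dists$ are the \emph{horofunctions}.

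Some horofunctions can be reached by travelling almost straight. A net
$(z_\alpha)$ in $V$ is an \emph{almost-geodesic} if, for each $\epsilon>0$,
\begin{equation*}
\|z_\alpha\|+\|z_\beta-z_\alpha\|\le\|z_\beta\|+\epsilon
\end{equation*}
whenever $\alpha$ is large enough and $\beta\ge\alpha$. A horofunction that is
the limit of $\phi_{z_\alpha}$ along an almost-geodesic is a \emph{Busemann
point}. The notion is Rieffel's~\cite{rieffel}; the version with nets is taken
from~\cite{walsh_infinite}.

Answering a question of Rieffel, Walsh~\cite{walsh_normed} proved two theorems
about finite-dimensional normed spaces. The first describes the Busemann
points. The second says that there are no other horofunctions precisely when
the extreme sets of the dual unit ball $\dualball$ form a closed set in the
Painlev\'e--Kuratowski topology. He later extended the first theorem to all
normed spaces~\cite{walsh_infinite}. Here we do the same for the second.

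We always give $\dualball$ the weak* topology. A compact convex set $K$ is
called \emph{stable} if its midpoint map $K\times K\to K$,
$(a,b)\mapsto(a+b)/2$, is open.

\begin{theorem}
\label{thm:stable}
Let $V$ be any normed space. Every horofunction of $V$ is a Busemann point if
and only if $\dualball$ is stable.
\end{theorem}

Neither completeness nor separability is assumed. The proof also locates the
obstruction: the midpoint map is open at a given pair $(a,b)$ exactly when the
Legendre--Fenchel transform of each horofunction takes at $(a+b)/2$ the mean
of its values at $a$ and $b$.

Walsh's condition makes sense in every dimension, and our second theorem says
what it detects.

\begin{theorem}
\label{thm:homogeneous}
For any normed space, the following are equivalent:
\begin{enumerate}
\item[(i)] the closed extreme sets of $\dualball$ form a closed set in the
Painlev\'e--Kuratowski topology;
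\item[(ii)] every positively homogeneous horofunction is a Busemann point;
\item[(iii)] the subdifferential $\partial h(x)$ is an extreme set of
$\dualball$ for all $h\in\horocomp$ and $x\in V$.
\end{enumerate}
\end{theorem}

Walsh's second theorem follows from this in a few lines; see
Corollary~\ref{cor:walsh}. One might hope that his theorem holds word for word
in infinite dimension. It does not.

\begin{theorem}
\label{thm:counterexample}
For each $\epsilon\in(0,1)$, there is a norm on $\ell_1$ with
$(1-\epsilon)\|\cdot\|_1\le\|\cdot\|\le\|\cdot\|_1$ that satisfies the
conditions of Theorem~\ref{thm:homogeneous} and has a horofunction that is not
a Busemann point.
\end{theorem}

Both criteria restrict the linear structure of the space. Recall that a Banach
space has the \emph{Schur property} if its weakly null sequences are norm null.

\begin{theorem}
\label{thm:structure}
Let $V$ be a Banach space.
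\begin{enumerate}
\item[(a)] If $V$ satisfies the conditions of Theorem~\ref{thm:homogeneous},
then no horofunction is bounded below, and $V$ has the Schur property.
\item[(b)] Suppose that $V$ has an unconditional finite-dimensional
decomposition. Then $V$ has an equivalent norm whose horofunctions are all
Busemann points if and only if $V$ is isomorphic to an $\ell_1$-sum of
finite-dimensional spaces.
\end{enumerate}
\end{theorem}

We have no isomorphic classification without the hypothesis in~(b).
Example~\ref{ex:daugavet} shows that the answer would be different: there is a
Banach space with only Busemann points that fails the Radon--Nikod\'ym
property.

Theorems~\ref{thm:stable} and~\ref{thm:homogeneous} are proved for norms that
need not be symmetric. In the other two theorems, all norms are symmetric.

Stable sets were studied by Vesterstr{\o}m~\cite{vesterstrom},
O'Brien~\cite{obrien}, and Papadopoulou~\cite{papadopoulou}. In finite
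dimension, stability and Walsh's condition are each equivalent to closedness
of all the skeleta~\cite{papadopoulou,reiter}, so in that case
Theorem~\ref{thm:stable} is a reformulation of Walsh's theorem. For stability
of unit balls in the weak topology, see~\cite{abrahamsen,lopez}. Guti\'errez
computed all the horofunctions of the $\ell_p$ and $L_p$ spaces with
$1\le p<\infty$~\cite{gutierrez_lp,gutierrez_Lp}. Elements of $\horocomp$ are
also known as metric functionals~\cite{karlsson}.

\section{Preliminaries}

Let $V^*$ be the space of linear forms that are continuous for the norm
$\max(\|x\|,\|-x\|)$. With the sign convention of~\cite{walsh_normed},
\begin{equation*}
\dualball:=\{y\in V^*\mid \text{$\dotprod{y}{x}\ge-\|x\|$ for all $x\in V$}\}.
\end{equation*}
This set is compact, and $\|z\|=-\min_{y\in\dualball}\dotprod{y}{z}$.
Neighbourhoods of its points are taken relative to $\dualball$. For a finite
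non-empty set $S\subset V$, write
\begin{equation*}
p_S(y):=\max_{x\in S}|\dotprod{y}{x}|.
\end{equation*}
The sets $\{y\in\dualball\mid p_S(y-a)\le1\}$ form a base of compact convex
neighbourhoods of $a\in\dualball$.

An \emph{extreme set} of a convex set $K$ is a non-empty convex subset that
contains each segment of $K$ of which it contains an interior point. On the
non-empty closed subsets of a compact Hausdorff space, Painlev\'e--Kuratowski
convergence is convergence in the Vietoris topology, which is
compact~\cite{beer}. Thus $E_\alpha\to E$ if and only if each open set meeting
$E$ eventually meets $E_\alpha$, and each open set containing $E$ eventually
contains $E_\alpha$. In that case $\max_{E_\alpha}g\to\max_E g$ for each
continuous function $g$. A limit of convex subsets of $\dualball$ is convex.

The Legendre--Fenchel transforms of a function $h$ on $V$ and of a function
$f$ on $\dualball$ are
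\begin{equation*}
h^*(y):=\sup_{x\in V}\big(\dotprod{y}{x}-h(x)\big)
\qquad\text{and}\qquad
f^*(x):=\sup_{y\in\dualball}\big(\dotprod{y}{x}-f(y)\big).
\end{equation*}
Each $h\in\horocomp$ is convex, vanishes at the origin, and satisfies
$h(x)-h(x')\le\|x'-x\|$. So $h^*$ is infinite outside $\dualball$, and we
regard it as a function on $\dualball$. It is convex and lower semicontinuous,
its minimum is zero, and $h^{**}=h$. In particular,
\begin{equation*}
\phi_z^*(y)=\dotprod{y}{z}+\|z\|\qquad\text{for $y\in\dualball$.}
\end{equation*}

A function $f:\dualball\to[0,\infty]$ is \emph{affine} if
$f(\lambda a+(1-\lambda)b)=\lambda f(a)+(1-\lambda)f(b)$ for all
$a,b\in\dualball$ and $\lambda\in(0,1)$. The indicator function $I_E$ of a
non-empty set $E$, equal to $0$ on $E$ and $\infty$ off it, is affine exactly
when $E$ is an extreme set.

The next result is due to Walsh~\cite{walsh_infinite}. We include a proof,
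largely his, to make clear that symmetry is not needed.

\begin{prop}
\label{prop:busemann}
A function on $V$ is a Busemann point or an element of $\dists$ if and only if
it equals $f^*$ for some lower-semicontinuous affine function
$f:\dualball\to[0,\infty]$ with minimum zero. In particular, a horofunction
$h$ is a Busemann point if and only if $h^*$ is affine.
\end{prop}

\begin{proof}
Let $\phi_{z_\alpha}\to h$ along an almost-geodesic, possibly a constant one,
and let $\epsilon>0$. By the triangle inequality,
$\phi_{z_\beta}\le\phi_{z_\alpha}+\epsilon$ for large $\alpha$ and
$\beta\ge\alpha$. Hence $\phi_{z_\alpha}^*\le h^*+\epsilon$ for large
$\alpha$. Also $h^*\le\liminf\phi_{z_\alpha}^*$, by the definition of the
transform. So $h^*$ is a pointwise limit of non-negative affine functions, and
is affine.

Conversely, let $f$ be as stated. By~\cite[Corollary~I.1.4]{alfsen}, it is the
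pointwise limit on $\dualball$ of a non-decreasing net
$\dotprod{\cdot}{z_\alpha}+c_\alpha$, with $z_\alpha\in V$ and
$c_\alpha\in\R$. As $\dualball$ is compact, the transforms
$\|z_\alpha-x\|-c_\alpha$ decrease to $f^*(x)$. Taking $x=0$ gives
$\|z_\alpha\|-c_\alpha\to0$, so that $\phi_{z_\alpha}\to f^*$. Taking
$x=z_\alpha$ gives $\|z_\beta-z_\alpha\|\le c_\beta-c_\alpha$ for
$\beta\ge\alpha$. These two facts show that $(z_\alpha)$ is an
almost-geodesic.
\end{proof}

We will need a substitute for the continuity of the transform in finite
dimension. The following two lemmas are standard in spirit;
compare~\cite{beer}.

\begin{lemma}
\label{lem:continuous}
For each $a\in\dualball$ and each finite non-empty $S\subset V$, the quantity
\begin{equation*}
M_{a,S}(h):=\min_{y\in\dualball}\big(h^*(y)+p_S(y-a)\big)
\end{equation*}
is a finite continuous function of $h\in\horocomp$, and is at most $h^*(a)$.
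\end{lemma}

\begin{proof}
Let $P:=\conv(S\cup-S)$. The function $h^*(y)+\dotprod{a-y}{x}$ is convex in
$y$ on the set where $h^*$ is finite, and is continuous and affine in $x$ on
the compact convex set $P$. Exchanging the infimum over $y$ and the maximum
over $x$ by the minimax theorem~\cite{fan}, we obtain
\begin{equation*}
M_{a,S}(h)=\max_{x\in P}\big(\dotprod{a}{x}-h(x)\big).
\end{equation*}
Convergence in $\horocomp$ is uniform on $P$, and continuity follows. For the
last assertion, take $y=a$.
\end{proof}

\begin{lemma}
\label{lem:epi}
Let $h_\alpha\to h$ in $\horocomp$, and let $y\in\dualball$.
\begin{enumerate}
\item[(a)] If $y_\alpha\to y$ in $\dualball$, then
$h^*(y)\le\liminf h_\alpha^*(y_\alpha)$.
\item[(b)] After passing to a subnet, there are points $y_\alpha\to y$ in
$\dualball$ such that $\limsup h_\alpha^*(y_\alpha)\le h^*(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
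For~(a), pass to the limit in
$h_\alpha^*(y_\alpha)\ge\dotprod{y_\alpha}{x}-h_\alpha(x)$ and take the
supremum over $x$.

For~(b), we may assume that $h^*(y)$ is finite. Given a neighbourhood $N$ of
$y$ and $\epsilon\in(0,1)$, choose $S$ so that $p_S(\cdot-y)\ge h^*(y)+1$ on
$\dualball\setminus N$. By Lemma~\ref{lem:continuous},
$M_{y,S}(h_\alpha)<h^*(y)+\epsilon$ for all large $\alpha$. A point attaining
this minimum lies in $N$, because $h_\alpha^*\ge0$, and at that point
$h_\alpha^*<h^*(y)+\epsilon$. Indexing by the triples $(\alpha,N,\epsilon)$
for which such a point exists gives the subnet.
\end{proof}

\section{Proof of Theorem~\ref{thm:stable}}

We say that the midpoint map is \emph{open at} $(a,b)$ if $(U+W)/2$ is a
neighbourhood of $(a+b)/2$ for all neighbourhoods $U$ of $a$ and $W$ of $b$.
So $\dualball$ is stable if and only if this holds at every pair.

\begin{lemma}
\label{lem:split}
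Let $U$ and $W$ be compact subsets of $\dualball$, and let $\lambda\in(0,1)$.
If $\lambda U+(1-\lambda)W$ is a neighbourhood of $c$, then
\begin{equation*}
\lambda\min_U h^*+(1-\lambda)\min_W h^*\le h^*(c)
\qquad\text{for all $h\in\horocomp$.}
\end{equation*}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:epi}(b), there are nets with $\phi_{z_\alpha}\to h$,
$c_\alpha\to c$, and $\limsup\phi_{z_\alpha}^*(c_\alpha)\le h^*(c)$. Eventually
$c_\alpha=\lambda u_\alpha+(1-\lambda)w_\alpha$ with $u_\alpha\in U$ and
$w_\alpha\in W$, and then
\begin{equation*}
\phi_{z_\alpha}^*(c_\alpha)
=\lambda\phi_{z_\alpha}^*(u_\alpha)+(1-\lambda)\phi_{z_\alpha}^*(w_\alpha).
\end{equation*}
Take a subnet along which $u_\alpha$ and $w_\alpha$ converge, and apply
Lemma~\ref{lem:epi}(a).
\end{proof}

\begin{lemma}
\label{lem:local}
Let $a,b\in\dualball$ and $c:=(a+b)/2$. The midpoint map is open at $(a,b)$ if
and only if
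\begin{equation}
\label{eqn:midpoint}
2h^*(c)=h^*(a)+h^*(b)
\end{equation}
for every horofunction $h$.
\end{lemma}

\begin{proof}
Suppose that the map is open at $(a,b)$. Apply Lemma~\ref{lem:split} with
$\lambda=1/2$ to compact neighbourhoods shrinking to $a$ and $b$. Lower
semicontinuity gives $h^*(a)+h^*(b)\le2h^*(c)$, and convexity gives the
opposite inequality.

Suppose now that the map is not open at $(a,b)$. Then there are a finite set
$S$ and a net $c_\alpha\to c$ in $\dualball$ such that the function
\begin{equation*}
q(u,w):=p_S(u-a)+p_S(w-b),\qquad u,w\in\dualball,
\end{equation*}
exceeds $1$ whenever $(u+w)/2=c_\alpha$. Fix $R>\max q$. The set
\begin{equation*}
C:=\big\{\big((u+w)/2,\,t\big)\mid
   \text{$u,w\in\dualball$ and $q(u,w)\le t\le R$}\big\}
\end{equation*}
is compact and convex in $V^*\times\R$, and does not contain $(c_\alpha,1)$.
So there are $z_\alpha\in V$ and $\kappa_\alpha\in\R$ such that
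\begin{equation*}
2\dotprod{c_\alpha}{z_\alpha}+\kappa_\alpha
<2\dotprod{y}{z_\alpha}+\kappa_\alpha t
\qquad\text{for all $(y,t)\in C$.}
\end{equation*}
Since $(c_\alpha,R)\in C$ and $R>1$, we have $\kappa_\alpha>0$, and we rescale
so that $\kappa_\alpha=1$. Put $y=(u+w)/2$ and $t=q(u,w)$, add
$2\|z_\alpha\|$ to both sides, and minimise over $u$ and $w$. The result is
\begin{equation*}
2\phi_{z_\alpha}^*(c_\alpha)+1
\le M_{a,S}(\phi_{z_\alpha})+M_{b,S}(\phi_{z_\alpha}).
\end{equation*}
Let $h$ be a cluster point of $(\phi_{z_\alpha})$. By
Lemmas~\ref{lem:continuous} and~\ref{lem:epi}(a),
\begin{equation*}
2h^*(c)+1\le M_{a,S}(h)+M_{b,S}(h)\le h^*(a)+h^*(b).
\end{equation*}
The middle term is finite, so $h^*(c)$ is finite and~(\ref{eqn:midpoint})
fails. Elements of $\dists$ satisfy~(\ref{eqn:midpoint}), and therefore $h$ is
a horofunction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
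By Proposition~\ref{prop:busemann} and Lemma~\ref{lem:local}, it remains only
to check that $h^*$ is affine if it satisfies~(\ref{eqn:midpoint}) for all
pairs. Consider a segment $[a,b]$. If $h^*$ is infinite at all its interior
points, then by convexity it is infinite at an endpoint, as required.
Otherwise, applying~(\ref{eqn:midpoint}) to a subsegment centred at an
interior point where $h^*$ is finite, we see that $h^*$ is finite at an
endpoint, say $a$. By convexity it is finite at $a+2^{-k}(b-a)$ for large $k$,
and $k$ further applications of~(\ref{eqn:midpoint}) show that it is finite at
$b$. A finite convex function on a segment that meets its chord at the
midpoint is affine.
\end{proof}

\section{Proof of Theorem~\ref{thm:homogeneous}}

Condition~(i) only tells us that closed extreme sets through points near $c$
come close to the endpoints of a segment through $c$. The next lemma turns
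this into a uniform bound on the weight in a convex combination. We reduce to
finite-dimensional extreme sets by passing to extreme points of sections of
finite codimension, a device that goes back to Dubins~\cite{dubins}.

\begin{lemma}
\label{lem:peel}
Assume condition~(i). Let $c$ be an interior point of a segment $[a,b]$ in
$\dualball$, and let $U$ be a compact convex neighbourhood of $a$. Then
$\lambda U+(1-\lambda)\dualball$ is a neighbourhood of $c$ for some
$\lambda\in(0,1)$.
\end{lemma}

\begin{proof}
Let $O$ be the set of $y\in\dualball$ such that every closed extreme set
containing $y$ meets $U$. This is a neighbourhood of $c$. Indeed, otherwise
there would be closed extreme sets $E_\alpha$, disjoint from $U$, containing
points $y_\alpha\to c$. A subnet would converge to a set containing $c$.
By~(i), this set would be extreme, and so would contain $a$. Some $E_\alpha$
would then meet $U$, a contradiction.

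Choose $S$ so that $O$ contains all $y\in\dualball$ with $p_S(y-c)<2$. Choose
$\lambda\in(0,1)$ so that $\lambda p_S(u-w)<1$ for all $u,w\in\dualball$.
Write $C_t:=tU+(1-t)\dualball$. We will show that $C_\lambda$ contains each
$y\in\dualball$ with $p_S(y-c)<1$.

Both $C_\lambda$ and the section $\{y'\in\dualball\mid p_S(y'-y)=0\}$ are
compact and convex. By the Krein--Milman theorem, we may therefore assume that
$y$ is an extreme point of this section. For $w\in\dualball$, consider the
linear space
\begin{equation*}
\Lambda(w):=\{v\in V^*\mid\text{$w\pm sv\in\dualball$ for some $s>0$}\}.
\end{equation*}
No non-zero element of $\Lambda(y)$ vanishes on $S$, and so $\Lambda(y)$ is
finite dimensional.

By compactness, there is a largest $t\in[0,\lambda]$ with $y\in C_t$. Write
$y=tu+(1-t)w$, where $u\in U$ and $w\in\dualball$. Then
$p_S(w-y)=tp_S(w-u)<1$, so $w\in O$. Moreover $\Lambda(w)\subset\Lambda(y)$,
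so the convex set
\begin{equation*}
F:=\dualball\cap\big(w+\Lambda(w)\big)
\end{equation*}
is closed. It consists of the points that occur with positive weight in some
expression of $w$ as a finite convex combination of points of $\dualball$.
Hence it is an extreme set containing $w$, and so it contains some $u'\in U$.

For all small $s>0$, we can now write $w=su'+(1-s)w'$ with $w'\in\dualball$.
As $U$ is convex, this gives $y\in C_{t+(1-t)s}$. The maximality of $t$ forces
$t=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homogeneous}]
Assume~(i). The operation $h\mapsto h(x+\cdot)-h(x)$ takes $\phi_z$ to
$\phi_{z-x}$, and so preserves $\horocomp$. It is thus enough to prove~(iii)
when $x=0$. The set $\partial h(0)$ is the zero set of $h^*$, and is
non-empty, closed, and convex. Suppose that it contains an interior point $c$
of a segment $[a,b]$ in $\dualball$. By Lemmas~\ref{lem:peel}
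and~\ref{lem:split}, $\min_U h^*=0$ for every compact convex neighbourhood $U$
of $a$. So $a\in\partial h(0)$, and similarly $b\in\partial h(0)$. This
proves~(iii).

Assume~(iii). If a horofunction $h$ is positively homogeneous, then
$h^*=I_{\partial h(0)}$, which is affine. So~(ii) follows from
Proposition~\ref{prop:busemann}.

Finally, assume~(ii), and let closed extreme sets $E_\alpha$ converge to $E$.
The functions $I_{E_\alpha}^*$ lie in $\horocomp$ by
Proposition~\ref{prop:busemann}, and converge pointwise to the positively
homogeneous function $I_E^*$. This limit is therefore a Busemann point or an
element of $\dists$. Since $E$ is closed and convex, the transform of $I_E^*$
is $I_E$. So $I_E$ is affine, and $E$ is an extreme set.
\end{proof}

When $V$ is finite dimensional, the following corollary is the sufficiency
half of \cite[Theorem~1.2]{walsh_normed}.

\begin{corollary}
\label{cor:walsh}
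Assume condition~(i). If $h$ is a horofunction and the set where $h^*$ is
finite has finite dimension, then $h$ is a Busemann point.
\end{corollary}

\begin{proof}
Call this set $E$, and take $y$ in its relative interior. Then $h^*$ has a
subgradient $x\in V$ at $y$, that is, $y\in\partial h(x)$. The subset
$\partial h(x)$ of $E$ is extreme by~(iii), and so equals $E$. Thus
$h^*=I_E+\dotprod{\cdot}{x}-h(x)$ is affine.
\end{proof}

\section{Proof of Theorem~\ref{thm:counterexample}}

We first construct an unstable compact convex set $L$ with many extreme sets.
We then build a symmetric set that has $L$ and $-L$ as opposite faces and is
locally stable elsewhere. We use two facts. Polytopes are
stable~\cite{papadopoulou}; this also follows from Corollary~\ref{cor:walsh}
and Theorem~\ref{thm:stable}. Products of stable sets are stable, since a
product of open surjections is open.

Let $T:=\{0,1\}^\N$. For closed $Z\subset T$, let $\mathcal P(Z)$ be the
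weak* compact set of probability measures carried by $Z$. Let $\mu$ and $\nu$
be the product measures under which each coordinate equals $1$ with
probability $1/3$ and $1/2$, respectively. They are mutually singular, and
both have full support. Choose functions $g_j:T\to[-1,1]$, $j\ge1$, whose
linear span is the space of locally constant functions $g$ with
$\int g\,d\mu=\int g\,d\nu$. Let $Q$ be the unit ball of $\ell_\infty$, with
the product topology, and define
\begin{equation*}
\pi:\mathcal P(T)\to Q,\quad \pi(\rho):=\Big(\int g_j\,d\rho\Big)_{j\ge1},
\qquad\text{and}\qquad L:=\pi(\mathcal P(T)).
\end{equation*}
The extreme points of $L$ lie in the compact set
$\Delta:=\{\pi(\delta_\tau)\mid\tau\in T\}$.

\begin{lemma}
\label{lem:L}
The closed convex hull of any non-empty subset of $\Delta$ is an extreme set
of $L$. However, $L$ is not stable.
\end{lemma}

\begin{proof}
We have $\pi(\rho')=\pi(\rho)$ if and only if $\rho'=\rho+s(\mu-\nu)$ for some
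$s\in\R$. Suppose that the support of $\rho$ is not all of $T$. Its complement
has Borel subsets of both positive and negative $(\mu-\nu)$-measure, and so
$\rho'\ge0$ forces $s=0$. Thus
\begin{equation}
\label{eqn:unique}
\pi^{-1}(\pi(\rho))=\{\rho\}
\qquad\text{if $\rho$ does not have full support.}
\end{equation}
It follows that $\pi(\mathcal P(Z))$ is an extreme set of $L$ for every
non-empty closed $Z\neq T$, and this is trivial for $Z=T$. These sets are the
closed convex hulls in the statement.

Let $A:=\{\tau\in T\mid\tau_1=1\}$, and put $a:=\pi(2\nu|_A)$ and
$b:=\pi(2\nu|_{T\setminus A})$. The midpoint of $a$ and $b$ is
$\pi(\nu)=\pi(\mu)$. Take finitely supported probability measures
$\mu_n\to\mu$. If $L$ were stable, there would be
$\rho_n,\rho_n'\in\mathcal P(T)$ with $\pi(\rho_n)\to a$ and
$\pi(\rho_n)+\pi(\rho_n')=2\pi(\mu_n)$. By~(\ref{eqn:unique}), we would have
$\rho_n+\rho_n'=2\mu_n$, and $2\nu|_A$ would be the only cluster point of
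$(\rho_n)$. This gives the contradiction
\begin{equation*}
1=\lim\rho_n(A)\le\lim2\mu_n(A)=2/3.\qedhere
\end{equation*}
\end{proof}

Let $C_n$ be the set of points of $Q$ whose first $n$ coordinates agree with
those of some point of $L$. These sets decrease from $C_0=Q$ and have
intersection $L$. The set $C_n$ is the product of the polytope
\begin{equation*}
\conv\{(g_1(\tau),\dots,g_n(\tau))\mid\tau\in T\}
\end{equation*}
with the cube in the remaining coordinates.

Put $\epsilon_n:=\epsilon/(n+1)!$ and $t_n:=1-\epsilon_n$ for $n\ge0$, and
$\theta_n:=\epsilon_n/\epsilon_{n-1}=1/(n+1)$ for $n\ge1$. Using Minkowski
sums, define
\begin{equation*}
Y_0:=Q\qquad\text{and}\qquad Y_n:=\theta_nY_{n-1}+(1-\theta_n)C_n.
\end{equation*}
We interpolate between these sets. Let $Y(t):=Q$ for $t\in[0,t_0]$, let
\begin{equation*}
Y\big((1-s)t_{n-1}+st_n\big):=(1-s)Y_{n-1}+sY_n
\qquad\text{for $s\in[0,1]$ and $n\ge1$,}
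\end{equation*}
and let $Y(1):=L$. For $t\in[0,1]$, put $Y(-t):=-Y(t)$. Finally, set
\begin{equation*}
K:=\{(t,y)\in[-1,1]\times Q\mid y\in Y(t)\}.
\end{equation*}
We call $t$ the \emph{height} of the point $(t,y)$.

\begin{lemma}
\label{lem:K}
The set $K$ is compact, convex, and symmetric. Moreover:
\begin{enumerate}
\item[(a)] each of the sets $K_n:=\{(t,y)\in K\mid |t|\le t_n\}$ is stable;
\item[(b)] if a sequence of extreme points of $K$ converges to a point of
height $1$, then the limit lies in $\{1\}\times\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\xi\in\ell_1$, write $\sigma(Y):=\max_{y\in Y}\dotprod{y}{\xi}$, and let
$H_\xi(t):=\sigma(Y(t))$. This function is constant on $[-t_0,t_0]$. On
$[t_{n-1},t_n]$ it is affine, with slope
\begin{equation*}
-\frac{\sigma(Y_{n-1})-\sigma(C_n)}{\epsilon_{n-1}}
=-\frac{\sigma(Y_n)-\sigma(C_n)}{\epsilon_n}
\ge-\frac{\sigma(Y_n)-\sigma(C_{n+1})}{\epsilon_n}.
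\end{equation*}
The right-hand side is the slope on the next interval, and the slope on
$[t_0,t_1]$ is non-positive. Since $\theta_n\to0$ and
$\sigma(C_n)\to\sigma(L)$, we also have $\sigma(Y_n)\to\sigma(L)$. As
$H_\xi(-t)=H_{-\xi}(t)$, it follows that $H_\xi$ is concave and continuous on
$[-1,1]$. The set $K$ is cut out of $[-1,1]\times Q$ by the inequalities
$\dotprod{y}{\xi}\le H_\xi(t)$, and is therefore compact and convex. It is
symmetric by definition.

The set $K_n$ is the convex hull of the sets $\pm(\{t_k\}\times Y_k)$ with
$0\le k\le n$. Each of these is the product of a polytope in the coordinates
$t,y_1,\dots,y_n$ with the cube in the remaining ones. So $K_n$ is also such a
product, which proves~(a).

Let $(t,y)$ be an extreme point of $K$ with $t>t_0$. If $t=1$, then $y$ is
extreme in $L$, and so lies in $\Delta$. Otherwise, the definition of $Y(t)$
shows that $t=t_n$ for some $n\ge1$, and $y$ is extreme in $Y_n$. Write
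$y=\theta_ny'+(1-\theta_n)y''$ with $y'\in Y_{n-1}$ and $y''\in C_n$. Then
$y''$ is extreme in $C_n$, so there is $\tau\in T$ with $y''_j=g_j(\tau)$ for
$j\le n$. Hence $|y_j-g_j(\tau)|\le2\theta_n$ for $j\le n$. Since
$\theta_n\to0$ and $\Delta$ is compact, (b) follows.
\end{proof}

\begin{lemma}
\label{lem:Kclosed}
The closed extreme sets of $K$ form a closed set in the
Painlev\'e--Kuratowski topology.
\end{lemma}

\begin{proof}
As $K$ is metrisable, it suffices to consider a sequence $E_k$ of closed
extreme sets converging to a set $E$, which is necessarily compact and convex.
Let $c\in E$ be an interior point of a segment $[a,b]$ in $K$. We must show
that $a,b\in E$.

Suppose first that the height of $c$ is in $(-1,1)$. The same then holds
throughout the open segment $J$ from $a$ to $b$. Let $c'\in E\cap J$. Choose
$n$ and distinct points $a',b'\in J$ with midpoint $c'$ and with heights in
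$(-t_n,t_n)$. There are points $c_k\in E_k$ converging to $c'$, and they
eventually lie in $K_n$. By Lemma~\ref{lem:K}(a), we can write
$c_k=(a_k+b_k)/2$ with $a_k\to a'$ and $b_k\to b'$ in $K_n$. Since $E_k$ is
extreme, it contains $a_k$ and $b_k$, and so $[a',b']\subset E$. Thus
$E\cap J$ is open in $J$. It is also closed in $J$ and non-empty. Hence $E$
contains $J$, and so also $a$ and $b$.

By symmetry, the only other case is that $c$ has height $1$. Then $a$ and $b$
lie in $\{1\}\times L$, and it is enough to show that
$E':=E\cap(\{1\}\times L)$ is an extreme set of $\{1\}\times L$. Let
$G\subset E$ be the closed set of cluster points of sequences $(e_k)$, with
$e_k$ an extreme point of $E_k$. A continuous linear form attains its maximum
over $E_k$ at an extreme point, and so has the same maximum over $G$ as over
$E$. Therefore $E$ is the closed convex hull of $G$, and by Milman's theorem
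$G$ contains the extreme points of $E$. These include the extreme points of
$E'$. Extreme points of $E_k$ are extreme in $K$, so Lemma~\ref{lem:K}(b)
shows that the extreme points of $E'$ lie in $\{1\}\times\Delta$. We conclude
by the Krein--Milman theorem and Lemma~\ref{lem:L}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
Relabel the coordinates so that $[-1,1]\times Q$ is the unit ball of
$\ell_\infty$. The set $K$ lies between this ball and its multiple by
$t_0=1-\epsilon$. It is symmetric, convex, and weak* compact, and so is the
dual ball of a norm on $\ell_1$ satisfying the stated bounds.
Condition~(i) holds by Lemma~\ref{lem:Kclosed}.

A closed extreme set of a stable set is stable, because any two points whose
midpoint is in the extreme set lie in it themselves. As $\{1\}\times L$ is not
stable, neither is $K$. By Theorem~\ref{thm:stable}, some horofunction is not
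a Busemann point.
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}

In the three lemmas of this section, $V$ is a Banach space satisfying the
conditions of Theorem~\ref{thm:homogeneous}. Once the first lemma is known,
the other two follow by familiar selection and blocking arguments.

\begin{lemma}
\label{lem:types}
No horofunction of $V$ is bounded below. Every bounded net in $V$ has a subnet
$(z_\alpha)$ such that, for some $z\in V$ and $r\ge0$,
\begin{equation}
\label{eqn:type}
\lim_\alpha\|z_\alpha-x\|=\|z-x\|+r\qquad\text{for all $x\in V$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $h\in\horocomp$ be bounded below. A continuous convex function on a Banach
space that is bounded below has subgradients of arbitrarily small
norm~\cite{brondsted}. So some $\partial h(z)$ contains a point of norm less
than $1$. Being an extreme set, $\partial h(z)$ is then all of $\dualball$.
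Hence $h^*=\dotprod{\cdot}{z}-h(z)$ on $\dualball$. As the minimum of $h^*$ is
zero, we get $h=\phi_z$.

Given a bounded net, take a subnet along which both $\phi_{z_\alpha}$ and
$\|z_\alpha\|$ converge. The limit of $\phi_{z_\alpha}$ is bounded below, and
so equals $\phi_z$ for some $z$. This gives~(\ref{eqn:type}), with
$r=\lim\|z_\alpha-z\|$.
\end{proof}

\begin{lemma}
\label{lem:schur}
The space $V$ has the Schur property.
\end{lemma}

\begin{proof}
Suppose that $(z_n)$ is a weakly null sequence of unit vectors, and take a
subnet satisfying~(\ref{eqn:type}). The sequence has no cluster point in norm,
so $r>0$. Put $v_n:=z_n-z$. Along the subnet, $\|x+sv_n\|$ converges to
$\|x\|+|s|r$, uniformly on compact subsets of $V\times\R$. We can therefore
choose $n_1<n_2<\cdots$ such that
\begin{equation*}
\|x+sv_{n_k}\|\ge(1-2^{-k})(\|x\|+|s|r)
\end{equation*}
for all $s\in\R$ and all $x$ in the span of $v_{n_1},\dots,v_{n_{k-1}}$. Since
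$\prod_{k\ge1}(1-2^{-k})>0$, the sequence $(v_{n_k})$ is equivalent to the
usual basis of $\ell_1$. This is impossible, as it converges weakly.
\end{proof}

\begin{lemma}
\label{lem:blocking}
If $V$ has an unconditional finite-dimensional decomposition $(F_j)_{j\ge1}$,
then $V$ is isomorphic to an $\ell_1$-sum of finite-dimensional spaces.
\end{lemma}

\begin{proof}
Let $C\ge1$ bound the norms of the operators that change the signs of some of
the components. The projection onto any set of components then has norm at
most $C$. Let $V_n:=F_1+\dots+F_n$, with $V_0:=\{0\}$. Let $R_m$ be the
projection onto the components of index greater than $m$.

We claim that, for each $n\ge0$ and $\delta>0$, there is $m>n$ such that
\begin{equation}
\label{eqn:average}
\tfrac12\big(\|x+w\|+\|x-w\|\big)\ge\|x\|+\|w\|/C-\delta
\end{equation}
for all $x\in V_n$ and $w\in R_mV$ of norm at most $1$. If not, choose a pair
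$x_m,w_m$ violating~(\ref{eqn:average}) for each $m>n$. Take a subnet along
which $x_m$ converges to some $x$ and $w_m$ satisfies~(\ref{eqn:type}). The
left-hand side converges to
\begin{equation*}
\tfrac12\big(\|z+x\|+\|z-x\|\big)+r\ge\|x\|+r.
\end{equation*}
On the other hand, $\|w_m-R_mz\|\le C\|w_m-z\|$ and $R_mz\to0$, so
$\limsup\|w_m\|\le Cr$ along the subnet. This contradiction proves the claim.

Take positive numbers $\delta_k$, $k\ge1$, with sum $1/(2C)$. Put $n_0:=0$,
and let $n_k$ be the integer $m$ provided by the claim for $n_{k-1}$ and
$\delta_k$. For $k\ge0$, let $G_k$ be the sum of the $F_j$ with
$n_k<j\le n_{k+1}$.

Consider finitely many vectors $w_k\in G_k$, with all the indices of the same
parity and $\sum\|w_k\|=1$. For $k\ge1$, any signed sum of the vectors
preceding $w_k$ lies in the unit ball of $V_{n_{k-1}}$. Applying
(\ref{eqn:average}) successively, we find that the average of
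$\|\sum\pm w_k\|$ over all choices of signs is at least
$1/C-\sum\delta_k=1/(2C)$. Hence $\|\sum w_k\|\ge1/(2C^2)$. Treating the even
and odd indices separately, we obtain
\begin{equation*}
\sum_k\|w_k\|\le4C^3\Big\|\sum_kw_k\Big\|
\end{equation*}
for every finite family $w_k\in G_k$. So $V$ is isomorphic to the
$\ell_1$-sum of the $G_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Lemmas~\ref{lem:types} and~\ref{lem:schur} give~(a). Necessity in~(b) is
Lemma~\ref{lem:blocking}, applied to the equivalent norm. For sufficiency,
replace the norm of each finite-dimensional summand by a polyhedral norm
within a factor $2$ of it. The dual ball of the resulting $\ell_1$-sum is a
product of polytopes, with the product topology. It is stable, and
Theorem~\ref{thm:stable} applies.
\end{proof}

\section{Examples}

\begin{example}
A product of compact convex sets is stable if and only if each factor is. So,
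by Theorem~\ref{thm:stable}, an arbitrary $\ell_1$-sum of normed spaces has
only Busemann points if and only if each summand does. In particular this is
true of $\ell_1(J)$ for any set $J$, as may also be seen from the formulae
in~\cite{gutierrez_lp}.
\end{example}

\begin{example}
By Theorems~\ref{thm:homogeneous} and~\ref{thm:structure}, a Banach space
without the Schur property has, for every equivalent norm, a positively
homogeneous horofunction that is not a Busemann point. This applies to all
infinite-dimensional reflexive spaces, to $L_1[0,1]$, and to all spaces
containing $c_0$.

For $C[0,1]$ with its usual norm, one such horofunction is $x\mapsto|x(0)|$.
Indeed, the segments $[\delta_0,-\delta_{1/n}]$ are extreme sets of the dual
ball. They converge to $[\delta_0,-\delta_0]$, which contains the origin and
so is not extreme.
\end{example}

\begin{example}
\label{ex:daugavet}
We construct a separable Banach space whose horofunctions are all Busemann
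points, but which is not isomorphic to a subspace of an $\ell_1$-sum of
finite-dimensional spaces. The scheme is modelled on the subspaces of $L_1$
built by Bourgain and Rosenthal~\cite{bourgain} and by Kadets and
Werner~\cite{kadets_werner}, with finite-dimensional $\ell_\infty$ spaces in
place of their spans of independent random variables.

Let $X_1:=\R$. Given a finite-dimensional polyhedral space $X_n$ and a unit
vector $u_n\in X_n$, let $X_{n+1}$ be the quotient of
$X_n\oplus_1\ell_\infty^{n+1}$ by the line through $(u_n,-\mathbf1)$, where
$\mathbf1:=(1,\dots,1)$. This space is again polyhedral. For $v\in\R^{n+1}$,
put
\begin{equation*}
m(v):=\tfrac12(\max_iv_i+\min_iv_i)
\qquad\text{and}\qquad
r(v):=\tfrac12(\max_iv_i-\min_iv_i).
\end{equation*}
The norm of the class of $(x,v)$ is
\begin{equation}
\label{eqn:amalgam}
\min_{s\in\R}\big(\|x+su_n\|+|m(v)-s|+r(v)\big)=\|x+m(v)u_n\|+r(v).
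\end{equation}
So $X_n$ sits isometrically in $X_{n+1}$. Let $X$ be the completion of
$\bigcup_nX_n$. By a diagonal enumeration, we can choose the $u_n$ so that
every unit vector of $X$ is a cluster point of $(u_n)$.

If $z$ is the class of $(x,v)$, then~(\ref{eqn:amalgam}) shows that $\phi_z$
agrees on $X_n$ with $\phi_{x+m(v)u_n}$. By induction, for each
$z\in\bigcup_kX_k$, the function $\phi_z$ agrees on $X_n$ with $\phi_{z'}$ for
some $z'\in X_n$. The restriction $h_n$ to $X_n$ of any horofunction $h$ of
$X$ therefore lies in the compactification $\horocomp$ of $X_n$. As $X_n$ is
polyhedral, $h_n^*$ is affine. But $h^*(y)$ is the non-decreasing limit of
$h_n^*(y|_{X_n})$. So $h^*$ is affine, and $h$ is a Busemann point.

Now let $z_{n,i}\in X_{n+1}$ be the class of $(0,\mathbf1-2e_i)$, where
$e_1,\dots,e_{n+1}$ is the standard basis. By~(\ref{eqn:amalgam}),
$\|z_{n,i}-x\|=1+\|x\|$ for all $x\in X_n$. The average of these unit vectors
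over $i$ is $(1-2/(n+1))u_n$. Hence every open slice of the unit ball of $X$
contains vectors $z_{n,i}$ with $n$ arbitrarily large, and their distance from
any fixed unit vector tends to $2$. So every slice has diameter $2$, and $X$
fails the Radon--Nikod\'ym property. That property is invariant under
isomorphism and is enjoyed by all closed subspaces of $\ell_1$-sums of
finite-dimensional spaces.
\end{example}

\end{document}
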